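# Fixed-Parameter Sensitivity Oracles for Graph Separation Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

A sensitivity oracle for a parameterized problem preprocesses an instance in fixed-parameter time. It then decides, for any set $F$ of at most $f$ failures, whether the instance without $F$ has a solution of size $k$. We construct such oracles on general graphs for Directed Feedback Vertex Set, Directed Subset Feedback Vertex Set, Multicut, Multiway Cut and Odd Cycle Transversal, and also for Almost 2-SAT. On inputs of size $N$, they take space $2^{\mathrm{poly}(f+k)}N\log N$ and answer queries in time $2^{\mathrm{poly}(f+k)}\log N$. A query reads only a short label of each failed element.

The oracles rest on a structure theorem. These problems can have $N^{\Omega(K)}$ minimal solutions of size $K$. We show that all of them are represented by the models of $2^{\mathrm{poly}(K)}\log N$ efficiently computable 2-CNF formulas, and that every model of these formulas represents a solution.

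We also determine exactly which Boolean constraint deletion problems have short labels. For every finite language, either $O(\log^2N)$ bits suffice for all fixed $f$ and $k$, or $\Omega(\sqrt N)$ bits are necessary for some fixed $f$ and $k$. The lower bound is unconditional, and it applies to some fixed-parameter tractable languages.

## 1 Introduction

Sensitivity oracles are data structures for networks in which a few components may be temporarily unavailable. They have mostly been studied for polynomial-time questions such as distances, connectivity and flows. Bilò et al. [5] extended the model to fixed-parameter tractable (FPT) problems. Given a graph $G$, a parameter $k$ and a sensitivity $f$, the preprocessing may take time $g(f,k)\cdot\mathrm{poly}(|G|)$. A query is a set $F$ of at most $f$ failures, and the oracle has to solve the instance $(G-F,k)$ much faster than an algorithm starting from scratch. The basic question about this model is which FPT problems admit such oracles.

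The oracles in [5] are for $k$-Path and Vertex Cover. Alman and Hirsch [2] used exterior algebras to treat $k$-Path with edge insertions, as well as several packing and covering problems. These constructions exploit that the answer is witnessed by a bounded number of edges or sets. Graph separation problems lack this property, since the cycles and paths to be destroyed can be arbitrarily long. Yet they include many central results of parameterized complexity: Odd Cycle Transversal [23], Directed Feedback Vertex Set [8] and its subset version [9], Almost 2-SAT [22], and Multicut [7, 17].

Dynamic algorithms do not fill this gap. Alman, Mnich and Vassilevska Williams [3] gave conditional lower bounds for dynamic Directed Feedback Vertex Set already for constant $k$. Pilipczuk et al. [21] answer first-order queries with connectivity predicates, but on undirected graphs excluding a topological minor. Choudhary, Kumar and Saggi [11] obtained oracles for polynomial-time matroid problems. Closest to our approach are two recent uses of the flow augmentation technique of Kim, Kratsch, Pilipczuk and Wahlström [14]. Ahi et al. [1] applied it to oracles for minimum $(s,t)$-cuts, and Anand, Saranurak and Wang [4] to oracles for strong connectivity.

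### 1.1 Our contribution

We give sensitivity oracles for all the separation problems named above. In Directed Subset Feedback Vertex Set, one deletes $k$ vertices to destroy all directed cycles through a given set of special vertices. If every vertex is special, this is Directed Feedback Vertex Set. In Multicut, one separates given pairs of vertices of an undirected graph, and Multiway Cut is the case of all pairs from a terminal set. Odd Cycle Transversal asks to make a graph bipartite. Almost 2-SAT asks to make a 2-CNF formula satisfiable by deleting clauses.

Throughout, $N$ is the size of the input and $K=f+k\ge 2$. Space is counted in words of $\Theta(\log N)$ bits. "With high probability" (w.h.p.) means with probability at least $1-N^{-c}$, for any desired constant $c$.

**Theorem 1.** *Consider Directed Feedback Vertex Set, Directed Subset Feedback Vertex Set, Multicut, Multiway Cut, Odd Cycle Transversal, or one of their edge-deletion variants, under $f$ vertex and edge failures, or Almost 2-SAT under $f$ clause failures. For some $g=2^{O(K^8\log K)}$, a randomized algorithm builds in time $g\cdot\mathrm{poly}(N)$ a sensitivity oracle with either*

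1. *size $O(gN\log N)$ and query time $O(g\log N)$, or*
2. *size $O(gN^2)$ and query time $O(g)$.*

*Positive answers are always correct, and w.h.p. all answers are correct. The first oracle assigns a label of $O(g\log^2N)$ bits to every element that can fail, and decides a nonempty query $F$ from the labels of $F$ alone.*

For the two directed problems, Multicut and Almost 2-SAT, we know of no earlier oracle for general inputs with FPT preprocessing and polylogarithmic query time. Storing all answers takes space $N^{f}$, and recomputing takes at least linear time.

Theorem 1 follows from a description of all small minimal solutions. A *selector* consists of disjoint lists $D_1,\dots,D_r$ of vertices, edges or clauses, where $r\le K$, together with a 2-CNF formula $\Psi$. Among its variables, $\Psi$ has $y_{i,a}$ for $1\le a\le |D_i|+1$. Among its clauses, it has $y_{i,1}$, $\neg y_{i,|D_i|+1}$ and all implications $y_{i,a+1}\to y_{i,a}$. A model of $\Psi$ *selects* from each $D_i$ the element at the last position $a$ with $y_{i,a}=1$. The selector is *sound* if every model selects a solution. Minimality always refers to inclusion.

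**Theorem 2.** *For each problem in Theorem 1, we can compute in time $g\cdot\mathrm{poly}(N)$ a family of $O(g\log N)$ sound selectors such that, w.h.p., every minimal solution of size at most $K$ is selected by a model of one of them.*

This is an analogue, for NP-hard problems, of the representation of all minimum cuts by Picard and Queyranne [20]. For *undirected* Feedback Vertex Set, Guo et al. [13] gave a representation in which the choices from the lists are independent; see also [24]. For our problems the choices depend on each other, and Theorem 2 says that 2-SAT captures these dependencies. Section 2 proves a general form of the theorem, and Section 3 derives Theorems 1 and 2 from it.

We next ask how far such results extend. A *language* $\Gamma$ is a finite set of nonempty Boolean relations. In $\mathrm{MinSAT}(\Gamma)$, we are given a multiset of $N$ constraints over $\Gamma$ and seek an assignment that violates at most $k$ of them. A failure removes a constraint.

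We use the terminology of [15].

- $\Gamma$ is *trivial* if all its relations contain the all-zero tuple, or all contain the all-one tuple.
- $\Gamma$ is *bijunctive* if its relations are definable by 2-CNF formulas. It is *Horn* if they are closed under coordinatewise minimum.
- $\Gamma$ is *IHS-B* if its relations are definable by implications, positive unit clauses and negative clauses, or if the dual statement holds. Duality exchanges $0$ and $1$.
- The *Gaifman graph* of a relation $R$ joins two coordinates if the projection of $R$ onto them is not $\{0,1\}^2$.
- The *arrow graph* of $R$ has an arc $(i,j)$ if $R$ implies $x_i\to x_j$, but neither $x_i=0$ nor $x_j=1$.

A graph is *$2K_2$-free* if, ignoring directions, no four vertices induce exactly two disjoint edges.

**Theorem 3.** *Suppose that $\Gamma$ or its dual is*

1. *trivial,*
2. *bijunctive with $2K_2$-free Gaifman graphs,*
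3. *bijunctive and Horn with $2K_2$-free arrow graphs, or*
4. *definable by positive unit clauses and negative clauses.*

*Then $\mathrm{MinSAT}(\Gamma)$ has labels of $2^{\mathrm{poly}(K)}\log^2N$ bits such that the labels of the failed constraints determine the answer. They can be computed w.h.p. in time $2^{\mathrm{poly}(K)}\mathrm{poly}(N)$ and decoded in time $2^{\mathrm{poly}(K)}\log N$.*

*For every other $\Gamma$, there are constants $f$ and $k$ for which any labeling needs labels of $\Omega(\sqrt N)$ bits.*

Kim et al. [15] proved that $\mathrm{MinSAT}(\Gamma)$ is FPT in cases 1 and 2 and for IHS-B languages with $2K_2$-free arrow graphs, and that it is W[1]-hard otherwise. Thus *every* bijunctive language on the tractable side of their dichotomy has a sensitivity oracle of near-linear size.

Beyond bijunctive languages, tractability does not imply short labels. We give evidence that it does not imply any fast oracle of FPT size either. In *$h$-Set Disjointness*, one stores $n$ subsets of $[n]$ and is asked whether $h$ given ones have a common element.

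**Theorem 4.** *There is a language $\Gamma$ such that $\mathrm{MinSAT}(\Gamma)$ is FPT and the following holds. A sensitivity oracle with size $g(f,k)N^c$ and query time $g(f,k)\,\mathrm{polylog}\,N$, for any function $g$, yields for every fixed $h$ a data structure for $h$-Set Disjointness with size $O(n^{2c})$ and polylogarithmic query time.*

The exponent of the size of such a data structure is conjectured to grow with $h$ [12]. We also show that Directed Multiway Cut, which is FPT [10], has no short labels. We do not determine whether it has an oracle of another kind, nor which of the remaining IHS-B languages do. Theorems 3 and 4 are proved in Section 4.

## 2 Representing All Minimal Solutions

A *bundled formula* consists of a set of *crisp* clauses and a set $U$ of *bundles*. A bundle is a list of at most $b$ clauses. Every clause has one literal, or two literals on distinct variables. Different occurrences of a clause count as different clauses. A set $Z\subseteq U$ is a *solution* if the crisp clauses and the bundles outside $Z$ can be satisfied together.

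The formula is *linked* if the following holds for any two clauses of length two in the same bundle $B$. Either they share a variable, or some clause that is crisp or belongs to $B$ contains a variable from each of them.

**Theorem 5.** *Given a linked bundled formula of size $N$ and an integer $K\ge2$, let $q=bK$. In time $2^{O(q^4\log q)}\mathrm{poly}(N)$ we can compute $2^{O(q^4\log q)}\log N$ sound selectors such that, w.h.p., every minimal solution of size at most $K$ is selected by a model of one of them.*

We first arrange single clauses in linear orders, then do the same for bundles, and finally express the choice of a position in each order by 2-clauses.

### 2.1 Lanes in the Implication Graph

Until Section 2.3, all formulas are Horn, meaning that no clause has two positive literals. We add a variable $s$ that is always true and write every clause, in one fixed way, as an implication from a *tail* to a *head*. A clause is then an *arrow* $u\to v$ or a *conflict* $u\to\neg v$, for variables $u,v$. Unit clauses become $s\to v$ and $s\to\neg v$. Under an assignment, a clause is in *state* $\tau\in\{0,1\}$ if its tail and its head both have value $\tau$.

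Our only external tool in this section is flow augmentation for star cuts [14, Theorem 3.1]. We state the part that we need. Let $H$ be a directed multigraph with vertices $s,t$. Let $L$ be a vertex set with $s\in L$ and $t\notin L$ such that every vertex of $L$ is reachable from $s$ within $L$. Write $\delta(L)$ for the set of arcs of $H$ leaving $L$. An arc of $\delta(L)$ is a *core arc* if its head reaches $t$ in $H-\delta(L)$.

**Theorem 6** (Kim, Kratsch, Pilipczuk and Wahlström [14])**.** *A randomized polynomial-time algorithm, given $H,s,t$ and $d$, returns a set $A$ of new arcs and a set of $s$-$t$-paths in $H+A$. For every $L$ as above with $|\delta(L)|\le d$, the following holds with probability $2^{-O(d^4\log d)}$. No arc of $A$ leaves $L$, each path contains exactly one arc of $\delta(L)$, different paths contain different ones, and every core arc lies on a path.*

In this event, each path stays in $L$ up to the tail of its arc from $\delta(L)$, and stays outside $L$ afterwards.

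Solutions of Almost 2-SAT are known to correspond to cuts in the implication graph [22]. The main step in the next lemma is that every clause of a minimal solution contributes a core arc. A single application of Theorem 6 therefore finds paths through all of them.

**Lemma 7.** *A randomized polynomial-time algorithm, given a Horn 2-CNF formula $\varphi$ and $q\ge 2$, outputs $O(q^2)$ lists of clauses, called lanes. Each lane contains only arrows or only conflicts.*

*Let $C$ be a minimal set of clauses such that $\varphi-C$ is satisfiable, let $|C|\le q$, and let $\alpha$ be the least model of $\varphi-C$. With probability $2^{-O(q^4\log q)}$, every $c\in C$ lies in a lane in which, under $\alpha$, all clauses before $c$ are in state $1$ and all clauses after $c$ are in state $0$.*

*Proof.* Let $H$ be the implication graph. Its vertices are the literals, and a clause $\ell\to\ell'$ contributes the arc $(\ell,\ell')$ and its *mirror* $(\neg\ell',\neg\ell)$. Put $t=\neg s$ and apply Theorem 6 with $d=2q$. If more than $2q$ paths are returned, output nothing. Otherwise, output the following lanes.

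- For every path $P$, list the arrows $u\to v$ whose arc $(u,v)$ lies on $P$, in the order of $P$.
- For every ordered pair of distinct paths $P,P'$, consider the conflicts $u\to\neg v$ with $(u,\neg v)$ on $P$ and $(v,\neg u)$ on $P'$. List, in the order of $P$, those that no other such conflict precedes on both paths.

Fix $C$, and let $H_0$ be $H$ without the arcs of the clauses in $C$. Let $L$ be the set of literals reachable from $s$ in $H_0$. No arc leads from a negative literal to a positive one. Hence the positive literals in $L$ form exactly the set $T$ of variables that are true under $\alpha$. Since $\alpha$ satisfies $\varphi-C$, all literals in $L$ are true. In particular, $t\notin L$. Moreover, $|\delta(L)|\le 2q$, and by minimality $\alpha$ violates every clause of $C$.

We use two observations.

- **(a)** A walk in $H_0$ that ends outside $L$ avoids $L$.
- **(b)** For every $w\in T$, there is a path from $\neg w$ to $t$ that avoids $L$. Indeed, the mirror of a path from $s$ to $w$ in $H_0$ consists of false literals.

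Let $u\to\neg v$ be a conflict in $C$. Then $u,v\in T$, so both of its arcs are core arcs by (b).

Now let $c=(u\to v)$ be an arrow in $C$, so $u\in T$ and $v\notin T$. We show that $(u,v)$ is a core arc by finding a walk from $v$ to $t$ that avoids $L$. Let $T_v$ be the set of variables reachable from $v$ in $H_0$. Putting $c$ back into $\varphi-C$ gives an unsatisfiable formula, whose arrows force exactly the variables in $T\cup T_v$ to be true. Hence some conflict outside $C$ has both its variables $p,p'$ in $T\cup T_v$. They are not both in $T$, so we may assume $p\in T_v$. Then $H_0$ has a walk from $v$ through $p$ to $\neg p'$. There are three cases.

- If $p'\in T$, this walk avoids $L$ by (a), and we continue it to $t$ by (b).
- If $\neg v\in L$, the mirror of a path from $s$ to $\neg v$ in $H_0$ leads from $v$ to $t$. It avoids $L$ by (a).
- Otherwise, $p'\in T_v$ and $\neg v\notin L$. Extend the walk from $\neg p'$ to $\neg v$ in $H_0$ by mirroring a path from $v$ to $p'$. The result avoids $L$ by (a). Continue along the arc $(\neg v,\neg u)$ of $c$, and then to $t$ by (b).

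Assume now that the event of Theorem 6 occurs for $L$. An arrow $c\in C$ has its arc on a path $P$. Earlier arrows on $P$ have both variables in $T$, and later ones have both outside $T$, as required.

A conflict $c\in C$ has its two arcs on distinct paths $P,P'$. Consider another conflict $u'\to\neg v'$ with its arcs on $P$ and $P'$, respectively. If it precedes $c$ on $P$, then $u',\neg v'\in L$, so it is in state $1$. If it precedes $c$ on $P'$, then $v',\neg u'\in L$, so it is in state $0$. These cases exclude each other, so $c$ belongs to the lane of $(P,P')$. Finally, a later member of this lane follows $c$ on $P$. By the definition of the lane, it must precede $c$ on $P'$, and so it is in state $0$. ∎

### 2.2 From Lanes to Selectors

Consider two clauses $c,c'$ in a bundle $B$ of a linked Horn formula. They have a *forbidden pair* $(\tau,\tau')$: no assignment satisfying $B$ and the crisp clauses puts $c$ in state $\tau$ and $c'$ in state $\tau'$.

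To see this, note that a clause with tail $s$ is never in state $0$. If neither tail is $s$, there is a clause $\lambda\vee\lambda'$ that holds in all these assignments, with $\lambda$ on a variable of $c$ and $\lambda'$ on a variable of $c'$. For a shared variable $x$, we take $x\vee\neg x$. One state of $c$ falsifies $\lambda$, and one state of $c'$ falsifies $\lambda'$. We fix one forbidden pair for any two clauses in each bundle.

Steps 2–4 below adapt the coloring and ordering of bundles from [14].

**Lemma 8.** *Given a linked Horn formula and $K$, a randomized polynomial-time algorithm outputs a sound selector or nothing. Each minimal solution of size at most $K$ is selected by some model with probability $2^{-O(q^4\log q)}$, where $q=bK$.*

*Proof.* To *guess* means to choose uniformly at random.

1. Apply Lemma 7 to the set of all clauses.
2. Guess $r\le K$. If $r=0$, output the formula itself, with no lists. Otherwise, give each bundle a random color from $[r]$.
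3. For each color $i$, guess a nonempty set $J_i\subseteq[b]$, a lane $Q_{i,j}$ for each $j\in J_i$, and a pair of states for all $j<j'$ in $J_i$. A bundle of color $i$ is a *candidate* if its $j$-th clause lies in $Q_{i,j}$ for all $j\in J_i$, and the guessed pairs are its forbidden pairs.
4. For distinct candidates $B',B$ of color $i$, let $\sigma_j(B',B)$ be $1$ if the $j$-th clause of $B'$ precedes that of $B$ in $Q_{i,j}$, and $0$ otherwise. Simultaneously discard every $B$ for which there are a candidate $B'$ and indices $j<j'$ such that $(\sigma_j(B',B),\sigma_{j'}(B',B))$ is the guessed pair.
5. Let $D_i$ list the remaining candidates in the order of $Q_{i,\min J_i}$. If some $D_i$ is empty, output nothing.

Let $(\tau,\tau')$ be the pair guessed for $j<j'$. For two members of $D_i$, Step 4 excludes the pattern $(\tau,\tau')$. With their roles exchanged, it also excludes $(1-\tau,1-\tau')$. Thus $Q_{i,j}$ and $Q_{i,j'}$ order $D_i$ identically if $\tau\ne\tau'$, and oppositely if $\tau=\tau'$. Call $j$ *forward* if $Q_{i,j}$ gives the order of $D_i$, and *backward* otherwise.

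The formula $\Psi$ contains the unit clause $s$, the clauses on the variables $y_{i,a}$ required of a selector, and all input clauses, with the following replacements. Let $B$ be at position $a$ of $D_i$, let $j\in J_i$, and let $\ell\to\ell'$ be the $j$-th clause of $B$. We replace it by

$$
\begin{aligned}
(y_{i,a+1}\to\ell')\wedge(\neg y_{i,a}\to\neg\ell)&\qquad\text{if $j$ is forward,}\\
(\neg y_{i,a}\to\ell')\wedge(y_{i,a+1}\to\neg\ell)&\qquad\text{if $j$ is backward.}
\end{aligned}\tag{1}
$$

If a model does not select $B$, then $y_{i,a+1}$ or $\neg y_{i,a}$ holds, and (1) implies $\ell\to\ell'$. So the selector is sound.

Let $Z$ be a minimal solution with $|Z|\le K$. Among the clauses of $Z$, choose a minimal set $C$ whose removal makes the formula satisfiable. Let $\alpha$ be as in Lemma 7. Every bundle of $Z$ meets $C$, because $Z$ is minimal. With the claimed probability, Lemma 7 succeeds for $C$ and the guesses are correct in the following sense:

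- $Z=\{B_1,\dots,B_r\}$, and $B_i$ has color $i$;
- $J_i$ indexes the clauses of $B_i$ that are in $C$, and the $Q_{i,j}$ are their lanes from Lemma 7;
- the guessed pairs are the forbidden pairs of $B_i$.

Indeed, the guesses contribute only a factor $2^{-O(q^2)}$.

Any candidate $B'\ne B_i$ of color $i$ is outside $Z$, so $\alpha$ satisfies it. By Lemma 7, its $j$-th clause is in state $\sigma_j(B',B_i)$ for every $j\in J_i$. No two of these states form the forbidden pair, and therefore $B_i$ is not discarded.

Extend $\alpha$ to the variables $y_{i,a}$ so that each $B_i$ is selected. The clauses that were not replaced lie outside $C$, so they hold. For $B_i$, both premises in (1) are false. For every other member of $D_i$, the true premise in (1) asks for a true head in state $1$, or for a false tail in state $0$. Hence we have a model of $\Psi$ that selects $Z$. ∎

### 2.3 Removing the Horn Assumption

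We use iterative compression [23] together with a renaming of variables, as in [15].

*Proof of Theorem 5.* Suppose first that we know a solution $X$ with $|X|\le K+1$. Negate variables so that the all-zero assignment satisfies the crisp clauses and all bundles outside $X$. These clauses are then Horn.

Guess an assignment $\gamma$ of the at most $2b(K+1)$ variables occurring in $X$. Enforce $\gamma$ by crisp unit clauses, remove the bundles of $X$, and apply Lemma 8. For every bundle of $X$ violated by $\gamma$, add a list containing only that bundle. The resulting selector is sound for the original formula. We discard it if it has more than $K$ lists.

A minimal solution $Z$ is exactly the set of bundles violated by some assignment satisfying the crisp clauses. If $\gamma$ agrees with this assignment, then $\gamma$ violates exactly the bundles in $Z\cap X$. Also, $Z\setminus X$ is a minimal solution of the new formula. Thus, for $|Z|\le K$, one run covers $Z$ with probability $2^{-O(q^4\log q)}$. There are at most $(N+1)^K$ such sets, so $2^{O(q^4\log q)}\log N$ independent runs cover all of them w.h.p.

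To obtain $X$, start from the crisp clauses and insert the bundles one at a time. (If the crisp clauses are unsatisfiable, the empty family suffices.) A solution of size at most $K$ for one formula, together with the new bundle, serves as $X$ for the next. Any model of any selector computed for the next formula gives a solution of size at most $K$ for it. If no selector has a model, then w.h.p. there is no such solution, and we output the empty family. ∎

## 3 Sensitivity Oracles for Separation Problems

For a graph problem, let $U=V\cup E$, and call $Z\subseteq U$ a solution if $G-Z$ has the required property. Each element has a *price*, which is $1$ if the problem allows us to delete it and $\infty$ otherwise. This covers vertex deletion, edge deletion and undeletable terminals. Every element may fail, whatever its price.

The answer to a query $F$ is yes if and only if there is a minimal solution $Z$ such that $Z\setminus F$ has price at most $k$. Any such $Z$ has size at most $K$.

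### 3.1 Labels from Selectors

Fix a selector that has a model. An element $e$ is *live* if some model selects it. For live $e$, let $I_j(e)$ be the interval from the smallest to the largest position of $D_j$ that is selected together with $e$. Define $I_j(\emptyset)$ in the same way, using all models.

**Lemma 9.** *Let $S$ be a set of live elements. Some model selects all of $S$ if and only if, for all $e,e'\in S$ with $e'\in D_j$, the position of $e'$ lies in $I_j(e)$. In that case, the smallest and largest positions of $D_j$ selected by these models are the endpoints of*

$$I_j(S)=I_j(\emptyset)\cap\bigcap_{e\in S}I_j(e).$$

*Proof.* The models of a 2-CNF formula are closed under coordinatewise majority. Consequently, a set of literals extends to a model as soon as each of its subsets of size at most two does. This follows by induction, taking the majority of three models, each satisfying all the literals except possibly a different one.

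Selecting position $a$ of $D_j$ amounts to the two literals $y_{j,a}$ and $\neg y_{j,a+1}$. If $a\in I_j(e)$, the models attaining the endpoints of $I_j(e)$ show that each of these literals is compatible with selecting $e$. This proves that the condition is sufficient, and it is clearly necessary.

Let $a$ be the largest left endpoint among $I_j(\emptyset)$ and the $I_j(e)$ with $e\in S$. No model selecting $S$ selects an earlier position. The literal $\neg y_{j,a+1}$ holds in some model and is compatible with each $e\in S$. So some model selects $S$ and position $a$. The argument for the right endpoint is symmetric. ∎

*Proof of Theorem 1, assuming Theorem 2.* Replace each selector by at most $2^K$ copies, one for each way to assign prices to its lists. In a copy, we exclude an element of the wrong price at position $a$ of $D_i$ by adding the clause $y_{i,a}\to y_{i,a+1}$. We drop the copies without a model. There remain $O(g\log N)$ selectors, after adjusting $g$.

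For every selector, the label of $e$ stores the prices of the lists. If $e$ is live, it also stores the list and position of $e$ and all intervals $I_j(e)$. This takes $O(K\log N)$ bits per selector, and it can be computed by solving 2-SAT instances.

On query $F$, we go through all selectors and all sets $S\subseteq F$ of live elements. We answer yes if $S$ passes the test of Lemma 9 and the lists disjoint from $S$ have total price at most $k$. Such an answer is correct by soundness. Conversely, if $Z$ is a selected minimal solution and $Z\setminus F$ has price at most $k$, then $S=Z\cap F$ is accepted. This gives the first oracle.

For the second oracle, group the selectors by their numbers of lists of each price. Within a group, the condition on the total price depends only on $S$. For each group and each pair $e,e'\in U$, possibly equal, store a bit vector marking the selectors in which some model selects both. It occupies $O(g)$ words. By Lemma 9, a nonempty $S$ is selectable in the group if and only if the bitwise AND of the vectors for its pairs is nonzero. The empty set is selectable in every nonempty group. All factors that depend only on $K$ are absorbed into $g$. ∎

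If we also store the lists, the first oracle can report a solution. It repeatedly picks a list $D_j$ disjoint from $S$ and adds to $S$ the element at the left endpoint of $I_j(S)$.

It remains to prove Theorem 2. For each problem, we construct $2^{O(K\log K)}$ linked formulas with $b=O(K)$, whose bundles correspond to the elements of $U$. They have two properties:

- every solution of one of the formulas solves the problem;
- every solution of the problem solves one of the formulas.

A minimal solution of the problem is then minimal for every formula that it solves. So Theorem 5, with $q=O(K^2)$, gives Theorem 2. Encodings of this kind are known from [14, 16, 18, 19]. We spell them out because we need them to preserve all solutions.

We may assume that a solution $X$ with $|X|\le K+1$ is known. It is obtained as in Section 2.3, inserting the vertices of $G$ one at a time.

### 3.2 Directed Feedback Sets

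Split each vertex $v$ into an arc from a copy that receives the incoming arcs to a copy that emits the outgoing arcs. This arc is *special* if $v$ is. Now $U$ is the arc set of a digraph, and solutions are the sets that meet all cycles through special arcs.

Let $W$ be the set of endpoints of arcs in $X$, and let $h=2|W|+1$. We encode a level $\lambda(v)\in[h]$ for every vertex by variables $z_{v,l}$ meaning $\lambda(v)\ge l$. The crisp clauses are $z_{v,1}$ and $z_{v,l'}\to z_{v,l}$ for all $l<l'$. There is one formula for each assignment of even levels to $W$, which we enforce by crisp unit clauses.

The bundle of an arc $(u,v)$ contains $z_{u,l}\to z_{v,l}$ for all $l$. If the arc is special, it also contains $z_{u,l}\to z_{v,l+1}$ for all even $l$. Thus it states that $\lambda(u)\le\lambda(v)$, with strict inequality if the arc is special and $\lambda(u)$ is even. The formula is linked, as every clause of this bundle contains a variable $z_{u,l}$, and any two of these variables share a crisp clause.

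Let $Z$ solve one of the formulas. Every cycle avoiding $Z$ stays on one level. If this level is even, the cycle has no special arc. If it is odd, the cycle avoids $W$ and hence $X$, so again it has no special arc.

Conversely, let $Z$ solve the problem. Delete $Z$, number the strong components in topological order, and let $\rho(v)$ be the number of the component of $v$. If $\rho(v)$ is the $i$-th smallest value in $\rho(W)$, put $\lambda(v)=2i$. Otherwise, put $\lambda(v)=2i+1$, where $i$ counts the values in $\rho(W)$ below $\rho(v)$. The vertices of $W$ get even levels. Since $\rho$ never decreases along remaining arcs and increases along remaining special arcs, all bundles outside $Z$ are satisfied.

### 3.3 Multicut

Subdivide every edge, so that $U$ is the vertex set of a graph. There is one formula for each map $\lambda\colon X\to\{0,1,\dots,|X|\}$. It has variables $p_{v,l}$ and $z_{v,l}$ for $1\le l\le|X|$. The crisp clauses are

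- $z_{u,l}\to p_{v,l}$ for adjacent $u,v$, in both directions;
- $\neg z_{v,l}\vee\neg z_{v,l'}$ for $l\ne l'$;
- $\neg z_{u,l}\vee\neg z_{v,l}$ for every pair $\{u,v\}$ to be separated;
- $p_{x,\lambda(x)}$ for every $x\in X$ with $\lambda(x)\neq0$.

The bundle of $v$ contains $p_{v,l}\to z_{v,l}$ for all $l$. If $v\in X$ and $\lambda(v)=0$, we add two contradictory unit clauses to it. The formula is linked by the second kind of crisp clause.

Let $Z$ solve the formula, and suppose that a path avoiding $Z$ connects a pair to be separated. The path contains some $x\in X$, and $l=\lambda(x)$ is nonzero because $x\notin Z$. The implications force $z_{v,l}$ for all vertices $v$ on the path. This violates the crisp clause for its endpoints.

Conversely, let $Z$ be a multicut. Number the components of $G-Z$ that meet $X$. Let $\lambda(x)$ be the number of the component of $x$, or $0$ if $x\in Z$. Make $z_{v,l}$ true if $v$ lies in component $l$. Make $p_{v,l}$ true if $v$ lies in component $l$ or in $Z$. With all other variables false, the crisp clauses and all bundles outside $Z$ are satisfied.

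### 3.4 Related Problems

For Odd Cycle Transversal, a single formula suffices. It has variables $z_{v,0},z_{v,1}$ and the crisp clauses $\neg z_{v,0}\vee\neg z_{v,1}$. The bundle of a vertex $v$ is $z_{v,0}\vee z_{v,1}$. The bundle of an edge $\{u,v\}$ contains $\neg z_{u,l}\vee\neg z_{v,l}$ for $l=0,1$. This formula is linked. It describes proper 2-colorings in which deleted vertices may stay uncolored.

For Almost 2-SAT, each clause is its own bundle. This completes the proofs of Theorems 1 and 2.

## 4 Fault-Tolerant Labels for Boolean Constraints

### 4.1 Languages with Short Labels

We prove the positive part of Theorem 3. In case 1, every answer is yes.

In case 2, represent each constraint by the bundle of all clauses of length at most two that its relation implies. If variables repeat in the constraint, drop tautologies and merge repeated literals. Since the Gaifman graphs are $2K_2$-free, the formula is linked. Theorem 5 and Section 3.1 then apply.

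In case 4, let $d$ be the maximum arity. Every unsatisfiable instance has a negative clause whose variables are all forced by unit clauses. It therefore has an unsatisfiable subset of at most $d+1$ constraints. Branching on these subsets finds all minimal solutions of size at most $K$, and there are at most $(d+1)^K$ of them. Each label stores all of them and the identifier of its own constraint.

Case 3 needs a further argument, since a constraint may contain clauses that are not linked.

**Lemma 10.** *The conclusion of Theorem 3 holds if $\Gamma$ is bijunctive and Horn and has $2K_2$-free arrow graphs.*

*Proof.* We split each constraint into a constant number of *pieces*. One *arrow piece* contains the implied positive unit clauses and the implications of the arrow graph, except tautologies. Each implied negative clause of length at most two is a *conflict piece*. Together, the pieces are equivalent to the constraint.

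With the pieces as bundles, we have a linked Horn formula. Two clauses of an arrow piece share a variable, or are joined by an arrow, or include a clause with tail $s$. So we can fix all forbidden pairs to be $(1,0)$ or $(0,1)$. We repeat Lemma 8, with parameter $O(K)$, until w.h.p. it covers all minimal solutions made of pieces of at most $K$ constraints. Each list contains only arrow pieces or only conflict pieces. By the choice of forbidden pairs, all indices in (1) are forward.

Fix a selector and a set $S$ of pieces that some model selects. Let $\alpha_S$ be the coordinatewise minimum of all models selecting $S$. A Horn clause that holds in all these models also holds under $\alpha_S$. We note two further properties.

- A conflict that holds in at least one of the models holds under $\alpha_S$. So $\alpha_S$ violates a conflict piece only if it is *forced*, meaning that all the models select it.
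- In an arrow list, $\alpha_S$ violates at most the earliest piece that any of the models selects. Earlier pieces hold in all the models, as do the unreplaced clauses of later pieces. By (1), the replaced clauses of later pieces have false tails in the model making the earliest choice, and hence under $\alpha_S$.

A *certificate* for a query $F$ consists of a selector, a set $W$ of constraints disjoint from $F$, and a selectable set $S$ of pieces of constraints in $F\cup W$, such that

- **(i)** every forced conflict piece belongs to a constraint in $F\cup W$, and
- **(ii)** $|W|$ plus the number of arrow lists disjoint from $S$ is at most $k$.

Given a certificate, $\alpha_S$ violates at most $k$ constraints outside $F$, so the answer is yes.

Conversely, suppose that deleting $F\cup Y$ makes the instance satisfiable, where $|Y|\le k$ and $Y\cap F=\emptyset$. Choose a minimal solution $Z$ among the pieces of $F\cup Y$, and a selector with a model selecting $Z$. Start with $W=\emptyset$, and always let $S$ consist of the pieces in $Z$ that belong to $F\cup W$. If (i) fails, the offending piece is in $Z$. Its constraint thus lies in $Y\setminus W$, and we add it to $W$. After at most $k$ additions, (i) holds. Each arrow list disjoint from $S$ then contains the arrow piece of a different constraint in $Y\setminus W$, which gives (ii).

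It remains to find such a certificate from the labels. By Lemma 9, a piece in $D_j$ is forced if and only if $I_j(S)$ consists of its position alone. This position is the left endpoint of $I_j(\emptyset)$ or of some $I_j(e)$ with $e\in S$.

For a fixed selector, let the *record* of a constraint contain its identifier and the positions and intervals of its live pieces. The record also *points to* the constraints owning the pieces at the left endpoints of these intervals. A header stores the types of the lists, the intervals $I_j(\emptyset)$ and the corresponding pointers. The label of a constraint contains the header and all records reachable in at most $k$ steps from its own record or from the header.

These are $O(K)^k$ records per selector. The labels of $F$ contain the records of the set $W$ constructed above. The decoder tries all choices of $W$ and $S$ among the available records, and checks them by Lemma 9. ∎

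### 4.2 Lower Bounds for the Remaining Languages

We encode a nonzero matrix $M\in\{0,1\}^{n\times n}$ in an instance with $N=O(n^2)$ constraints, of which $O(n)$ are designated. For all $x,y\in[n]$, a fixed query of $O(1)$ designated constraints will have answer yes if and only if $M_{xy}=1$. The labels of the designated constraints then determine $M$. So, for some $M$, one of them has $\Omega(n)=\Omega(\sqrt N)$ bits.

A constraint is made *hard* by taking $k+1$ copies. A *fuse* is a hard constraint, or a constant number of them, all of whose copies fail together. Exactly the constraints in fuses are designated. A projection of a relation in $\Gamma$ can be imposed by one constraint, with fresh variables in the other coordinates.

We may also use constants. Take variables $c_0,c_1$, and add the hard constraint $R(c_{a_1},\dots,c_{a_r})$ for all $R\in\Gamma$ and $(a_1,\dots,a_r)\in R$. The map $a\mapsto c_a$ then preserves all relations. As $\Gamma$ is not trivial, this map is the identity or negation. In the latter case, negating an assignment does not change which constraints it violates. So we may assume $c_0=0$ and $c_1=1$.

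We need the following consequence of Post's classification; see [6]. *If $\Gamma$ is neither bijunctive nor IHS-B, then $\Gamma$ with constants defines all Horn relations, all dual Horn relations, or all systems of linear equations over $\mathbb F_2$, using conjunction, equality and existential quantification.* We remove the equalities from such definitions by identifying variables.

Call a binary relation a *wire* if it contains $00$ and $11$ but not $10$.

**Lemma 11.** *The lower bound of Theorem 3 holds if $\Gamma$ is not bijunctive.*

*Proof.* We claim that, up to duality, $\Gamma$ defines either linear equations, or both a wire and the clause $\neg u\vee\neg v\vee\neg w$. By the above, we only have to check this when $\Gamma$ is definable by implications, positive unit clauses and negative clauses.

Since case 4 does not apply, some arrow graph has an arc, and the projection onto this arc is a wire. Since $\Gamma$ is not bijunctive, some relation implies a minimal negative clause of length $d\ge3$. Its projection onto these coordinates contains all tuples with a single zero and is closed under minimum. It therefore equals the clause. Setting $d-3$ arguments to $1$ proves the claim.

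*A wire and a clause of length three.* Let $k=0$. Take three sequences of variables $u_i,v_i,w_i$ for $0\le i\le2n$, with $u_0=v_0=w_0=1$. Join consecutive variables of each sequence by wires, each of which is a fuse. For every entry $M_{xy}=0$, add the clause $\neg u_x\vee\neg v_y\vee\neg w_{2n-x-y}$.

The query for $(x,y)$ fails the wires leaving $u_x$, $v_y$ and $w_{2n-x-y}$. The three prefixes ending in these variables must be true, and the rest of the sequences can be false. This assignment violates the clause for $(x',y')$ if and only if $x'\le x$, $y'\le y$ and $x'+y'\ge x+y$. These conditions mean $(x',y')=(x,y)$.

*Linear equations.* Let $k=1$. Some relation of $\Gamma$ contains one tuple and misses another that differs from it in one coordinate. With constants in the other coordinates, a single constraint thus prescribes the value of a variable. Using a hard equation, we may assume that this value is $0$.

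For each entry $M_{xy}=1$, take a variable $z_{xy}$ and one constraint $z_{xy}=0$. Add the hard equations

$$u_x=\sum_y z_{xy},\qquad v_y=\sum_x z_{xy},\qquad \sum_{x,y}z_{xy}=1,$$

written as chains of equations in at most three variables. Add the fuses $u_x=0$ and $v_y=0$ for all $x,y$. The query for $(x,y)$ fails the fuses of $u_x$ and $v_y$. Within the budget, exactly one variable $z_{x'y'}$ must be true. The remaining fuses allow this if and only if $(x',y')=(x,y)$. ∎

**Lemma 12.** *The lower bound of Theorem 3 holds if $\Gamma$ is bijunctive.*

*Proof.* We first construct a *step* from a pair of variables $(z,z')$ to a pair $(w,w')$. This is a single constraint, possibly accompanied by hard constraints $z\ne z'$ and $w\ne w'$. It implies $z\to w$ and $w'\to z'$, and it is satisfied whenever $(z,z')=(w,w')\in\{10,01\}$.

Suppose that $\Gamma$ is Horn; the dual case is symmetric. Since case 3 does not apply, some arrow graph has arcs $(a,b)$ and $(c,d)$ inducing a $2K_2$. The least tuple of the relation with a $1$ at $a$ has the values $1100$ at $a,b,c,d$, as otherwise there would be an arc from $a$ to $c$ or $d$. By symmetry, the values $0011$ also occur. The projection onto $a,b,c,d$, applied to $(z,w,w',z')$, is a step.

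Suppose that $\Gamma$ is neither Horn nor dual Horn. Bijunctive relations are determined by their binary projections. Hence one binary projection contains $01$ and $10$ but not $00$, and one contains $01$ and $10$ but not $11$. Together they define disequality. The second one, applied to $(z,w')$, is a step.

Let $k=3$. List the $m$ nonzero entries of $M$ row by row. Take pairs $(z_j,z'_j)$ for $1\le j\le m+1$, fix the first pair to $10$ and the last to $01$, and join consecutive pairs by steps. At least one step is violated. If only the $i$-th is violated, the pairs up to $i$ equal $10$ and the others equal $01$. We then say that this chain *points to* the $i$-th entry. Every $i\in[m]$ is possible.

For each row, add as a fuse a step from the pair at which the row begins to the pair at which it ends. If the chain points to an entry, this fuse holds exactly when the entry is outside the row. Build a second chain in the same way for the columns.

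Since case 2 does not apply, the Gaifman graph of some $R\in\Gamma$ has an induced $2K_2$. The projection onto these four coordinates is a product $R_1\times R_2$ of binary relations. None of the four coordinates is constant, since it would then be adjacent to all others. So there is a pair $(p,p')\notin R_1$ with $(p,1-p'),(1-p,p')\in R_1$, and similarly for $R_2$.

For the $j$-th entry of the first chain, add one constraint $R_1\times R_2$. Its first argument is $z_j$ if $p=1$, and $z'_j$ otherwise. Its second argument is $z'_{j+1}$ if $p'=1$, and $z_{j+1}$ otherwise. If the first chain points to entry $i$, then $R_1$ is violated exactly when $j=i$. We attach $R_2$ in the same way to the position of the same matrix entry in the second chain.

The query for $(x,y)$ fails the fuses of row $x$ and column $y$. Suppose that an assignment violates at most three constraints. Then one chain has exactly one violated step, which causes a violation of some constraint $R_1\times R_2$. Hence both chains have exactly one violated step, and they point to the same entry. By the remaining fuses, this entry is $(x,y)$. Conversely, if $M_{xy}=1$, letting both chains point to this entry violates three constraints. ∎

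This completes the proof of Theorem 3.

### 4.3 Further Limits

Directed Multiway Cut with two terminals $p,q$ asks to delete $k$ other vertices so that neither terminal reaches the other.

**Lemma 13.** *Directed Multiway Cut with two terminals, $k=1$ and four edge failures needs labels of $\Omega(\sqrt N)$ bits.*

*Proof.* Take a vertex for each nonzero entry of $M$. For each row $x$, add a path from a new vertex $a_x$, through the entries of the row in increasing order, to a new vertex $b_x$. Add the paths $p,a_n,\dots,a_1,a_0$ and $b_{n+1},b_n,\dots,b_1,q$. Repeat the construction for the columns, with $p$ and $q$ exchanged and with new vertices in place of the $a_x$ and $b_x$.

The query for $(x,y)$ fails $(a_x,a_{x-1})$, $(b_{x+1},b_x)$ and the two corresponding edges for column $y$. A path from $p$ to $q$ must enter a row of index at least $x$ and leave a row of index at most $x$. The row index never decreases, so the only such path runs along row $x$. Likewise, the only path from $q$ to $p$ runs along column $y$. The two paths share an inner vertex if and only if $M_{xy}=1$. The counting argument of Section 4.2 applies. ∎

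*Proof of Theorem 4.* Let $\Gamma$ consist of the constants, implication, the clause $\neg u\vee\neg v\vee\neg w$, and

$$R(a,b,c,d)=(a\to b)\wedge(c\to d)\wedge(a\to c).$$

It is IHS-B with $2K_2$-free arrow graphs, so $\mathrm{MinSAT}(\Gamma)$ is FPT [15].

Let $S_1,\dots,S_n\subseteq[n]$ be given. We may assume that they are nonempty. Put $k=h$. For each $t\in[h]$, create the following paths of variables.

- A *main path* leads from the constant $1$ to the constant $0$. It has one edge for each pair $(e,i)$ with $e\in S_i$, grouped by increasing $e$. The variables between consecutive groups are shared by all $h$ main paths.
- For each $i\in[n]$, a *side path* leads from the constant $1$ to a variable $o_{t,i}$. It has one edge for each $e\in S_i$, in increasing order.

For each $t$ and each pair $(e,i)$ with $e\in S_i$, add one constraint $R(a,b,c,d)$. Here $(a,b)$ is the edge $(e,i)$ of main path $t$, and $(c,d)$ is the edge $e$ of the side path ending in $o_{t,i}$.

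For each $t$, also take two sequences $u^t_0,\dots,u^t_{n+1}$ and $v^t_0,\dots,v^t_{n+1}$ that start with $1$ and are joined by implication fuses. Add the hard clauses $\neg o_{t,i}\vee\neg u^t_i\vee\neg v^t_{n-i}$. For a query $(i_1,\dots,i_h)$, fail the fuses leaving $u^t_{i_t}$ and $v^t_{n-i_t}$ for every $t$. This forces $o_{t,i_t}=0$ and leaves the other $o_{t,i}$ unrestricted. We have $f=2h(h+1)$ and, for fixed $h$, $N=O(n^2)$.

Suppose that at most $h$ constraints are violated. Each main path needs one, so it has exactly one. By the shared variables, all these constraints belong to the same group $e$. The side path ending in $o_{t,i_t}$ also needs a violated constraint, which must be the one on main path $t$. Thus $e\in S_{i_t}$ for all $t$.

Conversely, let $e$ be a common element. On main path $t$, switch from $1$ to $0$ at the edge $(e,i_t)$. On the side path ending in $o_{t,i_t}$, switch at the edge $e$. Set all other side paths to $1$. This violates exactly $h$ constraints. One query to the oracle therefore decides whether the sets intersect. ∎
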